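\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\newcommand{\gen}[1]{\langle{#1}\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Subset sums in sparse random subsets of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a random subset, of expected size $m$, of an arbitrary finite abelian group $G$. When $m/\log^2|G|\to\infty$, we show that with high probability every zero-sum free subset of $R$ is explained by one character: after $o(\sqrt m)$ elements are deleted, some homomorphism to $\R/\Z$ sends the others to positive numbers of total less than $1$. We describe in the same way the subsets whose subset sums fail to cover $G$. This gives the Olson constant of $R$ to within $o(\sqrt m)$ for every $G$. It is $(\sqrt2+o(1))\sqrt m$ for cyclic groups, and the critical number of $R$ is $(2+o(1))\sqrt m$ for groups of prime order. The threshold $\log^2|G|$ has the best possible order. We also prove a sparse version, with the sharp constant, of the quadratic lower bound for the number of subset sums.
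\end{abstract}

\section{Introduction}

For a subset $S$ of a finite abelian group $G$, write
\[
\Sigma(S)=\Big\{\sum_{x\in X}x:\ X\subseteq S\Big\}.
\]
The set $S$ is \emph{zero-sum free} if none of its non-empty subsets has sum $0$. Erd\H os and Heilbronn~\cite{EH} raised the two basic questions about these sums. How large can a zero-sum free set be, and how large can $S$ be if $\Sigma(S)\ne G$?

In $\Z_p$, with $p$ prime, the answers are about $\sqrt{2p}$ and $2\sqrt p$. The second is due to Olson~\cite{Ol68}, and the exact values were found by Balandraud~\cite{Bal} and by Dias da Silva and Hamidoune~\cite{DH} respectively. In a general group of order $N$, Szemer\'edi~\cite{Sz} showed that zero-sum free sets have size $O(\sqrt N)$, and Hamidoune and Z\'emor~\cite{HZ} obtained the bound $(\sqrt2+o(1))\sqrt N$. Exact results for large $N$ appear in recent work of Liu~\cite{Liu} and of Han, Liu and Zhong~\cite{HLZ}.

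The constants $\sqrt2$ and $2$ come from sets of small integers, whose sums are too short to go round the group. Following work of Deshouillers and Freiman~\cite{DF}, Nguyen and Vu~\cite{NV} proved that in $\Z_p$ there is essentially no other obstruction. By a \emph{character} we mean a homomorphism $\chi:G\to\R/\Z$. For $\theta\in\R/\Z$, let $\{\theta\}$ be its representative in $[0,1)$ and $\|\theta\|$ its distance to $0$.

\begin{theorem}[Nguyen and Vu]\label{thm:NV}
If $S\subseteq\Z_p$ is zero-sum free, then there are a non-zero character $\chi$ and a set $S'\subseteq S$, with $|S\setminus S'|=o(\sqrt p)$, such that $\sum_{s\in S'}\{\chi(s)\}<1$. If $\Sigma(S)\ne\Z_p$, the same holds with $\|\chi(s)\|$ in place of $\{\chi(s)\}$.
\end{theorem}

This says nothing about sets much smaller than $\sqrt p$, and at that scale there are many other examples, such as progressions of higher rank. In groups of composite order one also meets subgroups. We show that, inside a random set, none of these competes with the one-dimensional obstruction, in any abelian group and down to the lowest possible density.

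Throughout, $G$ is an abelian group of order $N\ge2$, and $R$ contains each element of $G$ independently with probability $q\in(0,1]$. We put $m=qN$. The \emph{period} of $X\subseteq G$ is the subgroup $\{g:X+g=X\}$. Logarithms are natural.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C$ such that, if $m\ge C\log^2N$, then with probability at least $1-1/N$ the following hold for all $S\subseteq R$.
\begin{itemize}
\item[$(i)$] If $S$ is zero-sum free, then there are a character $\chi$ and a set $S'$, obtained from $S$ by deleting at most $\eps\sqrt m$ elements, such that $\chi$ has no zero on $S'$ and
\[
\sum_{s\in S'}\{\chi(s)\}<1 .
\]
\item[$(ii)$] If $K$ is the period of $\Sigma(S)$, then there are a character $\chi$ and a set $S'$, obtained from $S\setminus K$ by deleting at most $\eps\sqrt m$ elements, such that $\chi$ has no zero on $S'$ and
\[
\sum_{s\in S'}\|\chi(s)\|<1 .
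\]
\end{itemize}
\end{theorem}

Any set $S'$ as in $(i)$ is zero-sum free, so $(i)$ is a characterisation up to the deleted elements. The constant $C$ does not depend on the rank or the exponent of $G$. When $q=1$ there is no randomness, and we obtain Theorem~\ref{thm:NV} for all finite abelian groups.

We now state the consequences for the two questions above. Let $\mathsf z(R)$ be the largest size of a zero-sum free subset of $R$, so that $\mathsf z(G)+1$ is the Olson constant of $G$.

\begin{theorem}\label{thm:olson}
For every $\eps>0$ there is $C$ such that, if $m\ge C\log^2N$ and $G$ has exponent $\kappa$, then with probability at least $1-2/N$,
\[
|\mathsf z(R)-\omega|\le\eps\sqrt m,\qquad\text{where}\quad
\omega=\min_{j=1,2,\dots}\Big(\frac\kappa j+\frac{(j-1)m}{2\kappa}\Big).
\]
Here $\sqrt{2m}-m/\kappa\le\omega\le\sqrt{2m}$. In particular $\omega=\sqrt{2m}+O(1)$ if $G$ is cyclic.
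\end{theorem}

\begin{theorem}\label{thm:critical}
For every $\eps>0$ there is $C$ such that, if $m\ge C\log^2N$, then the following holds with probability at least $1-2/N$. Every $S\subseteq R$ has at most $(2+\eps)\sqrt m$ elements outside the period of $\Sigma(S)$. If moreover $N$ is prime, then some $S\subseteq R$ with $|S|\ge(2-\eps)\sqrt m$ has $\Sigma(S)\neq G$.
\end{theorem}

The order $\log^2N$ cannot be lowered. A uniformly random set of $j=\lfloor\frac12\log_2N\rfloor$ elements is zero-sum free with probability at least $1-2^j/(N-j)=1-o(1)$. Hence, if $\log N\le m=o(\log^2N)$, then $\mathsf z(R)/\sqrt m\to\infty$ in probability, and the conclusions of Theorems~\ref{thm:main} and~\ref{thm:olson} fail in every group.

Closely tied to these questions is that of bounding $|\Sigma(S)|$ from below. DeVos, Goddyn, Mohar and \v S\'amal~\cite{DGMS} proved that $|\Sigma(S)|\ge|S\setminus K|^2/64$, where $K$ is the period of $\Sigma(S)$. Griffiths~\cite{Gr} raised the constant to $\frac14-o(1)$. Balandraud, Girard, Griffiths and Hamidoune~\cite{BGGH}, whose paper was the starting point for this one, found an essentially exact bound for symmetric sets with trivial $K$ in groups of odd order. Inside $R$ the quadratic bound improves by the factor $1/q$.

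\begin{theorem}\label{thm:size}
For every $\eps>0$ there is $C$ such that, for all $G$ and $q$, the following holds with probability at least $1-1/N$. If $S\subseteq R$, if $K$ is the period of $\Sigma(S)$ and if $|S\setminus K|\ge C\log^2N$, then
\[
|\Sigma(S)|\ge\Big(\frac14-\eps\Big)\frac{|S\setminus K|^2}{q}.
\]
\end{theorem}

The constant $\frac14$ is sharp: in $\Z_p$, the set $R\cap[-\ell,\ell]$ has about $2q\ell$ elements and at most about $q\ell^2$ subset sums. Our results are asymptotic, and we do not address the exact inequality conjectured in~\cite{BGGH}.

By enlarging $R$ and applying Theorem~\ref{thm:olson}, one sees that $\mathsf z(R)$ has order $\log N$ with high probability when $\log N\le m=O(\log^2N)$. We have not found the constant in this range.

\begin{question}
If $G=\Z_p$ and $m=c\log^2p$ with $c$ fixed, does $\mathsf z(R)/\log p$ converge in probability, and to what function of $c$?
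\end{question}

Sparse random versions of extremal theorems have been studied extensively; see~\cite{KLR,CG,Sch}. The general transference results concern configurations of bounded size, whereas the zero sums needed here are long. We do use the central idea of the container method~\cite{BMS,ST}, that a small \emph{fingerprint} of a set confines the rest of it. Our containers come from the method of Erd\H os--Heilbronn and Olson. A direct count of fingerprints is too costly at the threshold. The main new step, in Section~\ref{sec:character}, is that each fingerprint is small under some character, to an extent that pays for it.

The paper is arranged as follows. Section~\ref{sec:deduce} derives Theorems~\ref{thm:olson} and~\ref{thm:critical} from Theorem~\ref{thm:main}. Section~\ref{sec:tools} contains the additive tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:size} in Section~\ref{sec:size}. From now on we write
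\[
\sigma=\sqrt m .
\]
The hypothesis $m\ge C\log^2N$, with $C$ large, makes $N$, $\sigma$ and $\sigma/\log N$ as large as we wish. We use this without comment.

\section{The extremal sizes: Theorems~\ref{thm:olson} and~\ref{thm:critical}}\label{sec:deduce}

For a fixed set $Y\subseteq G$, put $Z=|R\cap Y|$ and $\mu=q|Y|$. Applying Markov's inequality with $\E u^Z\le e^{(u-1)\mu}$ gives, for $0<\gamma<1$ and $a>0$, the Chernoff bounds
\begin{equation}\label{eq:chernoff}
\Pr(|Z-\mu|\ge\gamma\mu+a)\le2e^{-\gamma a/2},\qquad \Pr(Z\ge a)\le(e\mu/a)^a .
\end{equation}

\begin{lemma}\label{lem:dist}
Fix $0<\gamma<1$. If $m\ge C\log^2N$ with $C$ large enough, then with probability at least $1-N^{-2}$, every set $Y=\{x:0<\{\chi(x)\}\le y\}$, with $\chi$ a character and $0<y<1$, satisfies
\begin{equation}\label{eq:dist}
\big||R\cap Y|-q|Y|\big|\le\gamma q|Y|+\gamma\sigma .
\end{equation}
In that event, if $S'\subseteq R$, if $\chi$ has no zero on $S'$ and if $\sum_{s\in S'}\|\chi(s)\|<1$, then $|S'|\le(2+3\gamma)\sigma$.
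\end{lemma}

\begin{proof}
There are at most $N^2$ such sets $Y$, so the first statement follows from \eqref{eq:chernoff}. Each has $|Y|\le yN$. Applying \eqref{eq:dist} to $\chi$ and $-\chi$, we find that the $i$th smallest of the numbers $\|\chi(s)\|$, $s\in S'$, is at least $(i-2\gamma\sigma)/(2(1+\gamma)m)$. If $|S'|\ge2\gamma\sigma$, summing gives $(|S'|-2\gamma\sigma)^2<4(1+\gamma)m$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:olson}]
Put $f(u)=\lceil u\kappa/m\rceil/\kappa$ for $u>0$, and $f(u)=0$ for $u\le0$. For $v\ge0$ let
\[
\Phi(v)=\int_0^vf(u)\,du=\max_{j\ge1}\frac1\kappa\Big(jv-\frac m\kappa\binom j2\Big).
\]
Then $\Phi$ is increasing and $\Phi(\omega)=1$. The stated bounds on $\omega$ follow from $v^2/(2m)\le\Phi(v)\le v^2/(2m)+v/\kappa$. We may suppose $\eps<1$. Assume the conclusions of Theorem~\ref{thm:main} for $\eps/2$ and of Lemma~\ref{lem:dist} for $\gamma=\eps/10$.

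Let $S\subseteq R$ be zero-sum free, take $S'$ and $\chi$ from part $(i)$, and list the numbers $\{\chi(s)\}$, $s\in S'$, as $y_1\le\dots\le y_k$. By \eqref{eq:dist} we have $y_i\ge u_i/m$, where $u_i=(i-\gamma\sigma)/(1+\gamma)$. As $y_i$ is a positive multiple of $1/\kappa$, it follows that $y_i\ge f(u_i)$. If $u_k>0$ then $1>\sum_i f(u_i)\ge\Phi(u_k)$. So $u_k<\omega$ in any case, and $|S|\le\omega+\eps\sigma$.

Conversely, fix a character $\chi$ of order $\kappa$, and list its non-zero values on $R$, with multiplicity, as $y_1\le y_2\le\cdots$ in $(0,1)$. For this character $|Y|=yN$ whenever $y<1$ is a multiple of $1/\kappa$. Put $v_i=(i+\gamma\sigma)/(1-\gamma)$. If $v_i\le\omega$, then $f(v_i)<1$ because $\omega\le m/2$, and \eqref{eq:dist} gives $y_i\le f(v_i)$. Hence, if $v_{k+1}\le\omega$, then
\[
y_1+\dots+y_k\le(1-\gamma)\Phi(v_{k+1})<1,
\]
and the corresponding $k$ elements are zero-sum free. Thus $\mathsf z(R)\ge(1-\gamma)\omega-\gamma\sigma-2\ge\omega-\eps\sigma$.
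\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Suppose $\eps<1$, and take $\gamma$ small in terms of $\eps$. The first statement follows from Theorem~\ref{thm:main}$(ii)$, applied with $\eps/2$, and Lemma~\ref{lem:dist}. For $G=\Z_p$, let $y=(1-\eps/4)/\sigma$ and $S=\{s\in R:0<\|s/p\|\le y\}$. By \eqref{eq:dist}, for every $u\le y$ there are $2mu+O(\gamma\sigma)$ elements $s\in S$ with $\|s/p\|\le u$. Therefore $|S|\ge(2-\eps)\sigma$ and
\[
\sum_{s\in S}\|s/p\|=my^2+O(\gamma)\le1-\eps/4 .
\]
So $\Sigma(S)$ lies in an interval of at most $(1-\eps/4)p+1<p$ residues.
\end{proof}

\section{Additive tools}\label{sec:tools}

We use two classical addition theorems, for finite non-empty subsets of an abelian group.

\begin{theorem}[Kneser~\cite{Kn}]
If $K$ is the period of $X_1+\dots+X_j$, then
\[
|X_1+\dots+X_j|\ge\sum_{i=1}^j|X_i+K|-(j-1)|K| .
\]
\end{theorem}

\begin{theorem}[Scherk~\cite{Sc}]
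If $X\cap(-Y)=\{0\}$, then $|X+Y|\ge|X|+|Y|-1$.
\end{theorem}

If a zero-sum free sequence $T$ is split into non-empty subsequences $T_1,\dots,T_j$, then repeated use of Scherk's theorem gives
\begin{equation}\label{eq:scherk}
|\Sigma(T)|>\sum_i(|\Sigma(T_i)|-1)\ge\frac12\sum_i|\Sigma(T_i)| .
\end{equation}

Call $S\subseteq G$ \emph{admissible} if, whenever a subset $T$ of $S$ is partitioned into non-empty sets $T_1,\dots,T_j$, we have
\[
\sum_i|\Sigma(T_i)|\le2|\gen T| ,
\]
where $\gen T$ is the subgroup generated by $T$. Subsets of admissible sets are admissible. Zero-sum free sets are admissible by \eqref{eq:scherk}, and the next lemma supplies the other examples we need.

\begin{lemma}\label{lem:period}
Let $K$ be the period of $\Sigma(S)$, and let $T\subseteq S\setminus K$ be partitioned into $j\ge1$ non-empty sets $T_i$. Then
\[
\sum_i|\Sigma(T_i)|\le\Big(1+\frac j{|T|}\Big)\min\big(|\Sigma(S)|,|\gen T|\big).
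\]
In particular $S\setminus K$ is admissible.
\end{lemma}

\begin{proof}
Put $K'=K\cap\gen T$ and $X=\Sigma(T)+K'$, a subset of both $\Sigma(S)$ and $\gen T$. The period of $X$ lies in $\gen T$ and stabilises $X+\Sigma(S\setminus T)=\Sigma(S)$, so it equals $K'$. Kneser's theorem for the sets $\{0,s\}+K'$, $s\in T$, gives $|X|\ge|T||K'|$. For the sets $\Sigma(T_i)+K'$ it gives $\sum_i|\Sigma(T_i)|\le|X|+j|K'|$.
\end{proof}

\subsection{The level sets of Olson's function}

For a non-empty set $B\subseteq G$ of size $b$, define
\[
\lambda_B(x)=|(B+x)\setminus B|,\qquad P_t(B)=\{x\in G:\lambda_B(x)\le t\}.
\]
The following properties go back to~\cite{EH,Ol68,Ol75}. The function $\lambda_B$ is even and subadditive. So $P_t(B)$ is symmetric and contains $0$, and its $i$-fold sumset $iP_t(B)$ lies in $P_{it}(B)$. Counting pairs of elements of $B$ gives
\begin{equation}\label{eq:level}
\int_0^b|P_u(B)|\,du=\sum_{x\in G}(b-\lambda_B(x))=b^2,\qquad\text{so}\quad|P_u(B)|\le\frac{b^2}{b-u}\quad(0\le u<b).
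\end{equation}
Finally, for $x\notin T$,
\begin{equation}\label{eq:step}
\lambda_{\Sigma(T\cup\{x\})}(x)\le\lambda_{\Sigma(T)}(x)=|\Sigma(T\cup\{x\})|-|\Sigma(T)| .
\end{equation}

We first recast Olson's greedy procedure as a container lemma.

\begin{lemma}\label{lem:container}
Let $0<\gamma\le1/10$ and $t>0$, and let $\tau\ge2\gamma^{-2}\log N$ be an integer. One can assign to each $T\subseteq G$ a subgroup $K(T,t)$ and a set $X(T,t)$, with
\[
|K(T,t)|\le\frac{\tau t}\gamma,\qquad|X(T,t)|\le\frac{2t}{(1-3\gamma)^2}\le5t,
\]
where we also allow $K(T,t)=\emptyset$, so that every $A\subseteq G$ with $|A|\ge\tau$ satisfies one of the following.
\begin{itemize}
\item[$(a)$] Some $T\subseteq A$ with $|T|=\tau$ has $|\Sigma(T)|\ge(1-\gamma)\tau t$.
\item[$(b)$] Some $T\subseteq A$ with $|T|<\tau$ has $A\subseteq T\cup K(T,t)\cup X(T,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $T$, put $B=\Sigma(T)$ and $b=|B|$. If $b\ge\tau t$, let both sets be empty. Otherwise put
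\[
u=\min(t,\gamma b),\qquad P=P_u(B),\qquad j=\lfloor(1-\gamma)b/u\rfloor,
\]
let $K=K(T,t)$ be the period of $jP$, and let $X=X(T,t)=P\setminus K$. By \eqref{eq:level}, $|K|\le|jP|\le b/\gamma$. For $i\le j$, the period $K_i$ of $iP$ lies in $K$, so Kneser's theorem gives
\[
|iP|\ge i(|P+K_i|-|K_i|)\ge i|X| .
\]
By \eqref{eq:level} again, $b^2\ge u|X|j(j-1)/2$. Since $j-1\ge(1-3\gamma)b/u$, the bound on $|X|$ follows.

Now start from $T=\emptyset$. While $|T|<\tau$ and $b<\tau t$, add to $T$ an element of $A\setminus T$ outside $P$. If there is none, then $(b)$ holds. If $b$ reaches $\tau t$, we extend $T$ arbitrarily to size $\tau$ and get $(a)$. Otherwise we make $\tau$ steps, and by \eqref{eq:step} each increases $b$ by more than $\min(t,\gamma b)$. At most $\log N/\log(1+\gamma)\le\gamma\tau$ steps multiply $b$ by more than $1+\gamma$. Each of the others adds more than $t$, which gives $(a)$.
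\end{proof}

The next lemma says that a level set which is large for its level forces a large Fourier coefficient. It is a form of Freiman's classical rectification argument. What matters for us is that the loss depends on $t/|P|$ and not on the density of $B$.

\begin{lemma}\label{lem:fourier}
Let $H$ be a subgroup of $G$, let $B\subseteq H$ have size $b\le|H|/8$, and let $0<t\le b/8$. Suppose that $P=P_t(B)$ generates $H$. Then $|P|\le22t$, and some character $\chi$ of $G$, not identically zero on $H$, satisfies
\[
\|\chi(x)\|\le4\sqrt{\frac t{|P|}}\cdot\frac{\lambda_B(x)}b\qquad\text{for all }x\in H.
\]
\end{lemma}

\begin{proof}
Put $i=\lfloor b/(4t)\rfloor\ge b/(8t)$ and $Q=iP$. By \eqref{eq:level}, $|Q|\le4b/3<|H|$. So the period $K$ of $Q$ is a proper subgroup of $H$, and $|P+K|\ge2|K|$. Kneser's theorem gives $|Q|\ge i|P|/2\ge b|P|/(16t)$, whence $|P|\le22t$.

For a character $\chi$ of $H$, write $\widehat B(\chi)=\sum_{x\in B}\exp(2\pi\mathrm i\chi(x))$. Since $\lambda_B\le b/2$ on $Q-Q$,
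\[
\frac1{|H|}\sum_\chi|\widehat B(\chi)|^2|\widehat Q(\chi)|^2=\sum_{x,y\in Q}|B\cap(B+x-y)|\ge\frac{b|Q|^2}2 .
\]
The zero character contributes at most $b|Q|^2/8$, and $\sum_\chi|\widehat Q(\chi)|^2=|H||Q|$. Hence some $\chi\ne0$ has
\[
|\widehat B(\chi)|^2\ge\frac{3b|Q|}8\ge\frac{3b^2|P|}{128t}.
\]
Comparing $B$ with $B+x$ gives $4\|\chi(x)\|\,|\widehat B(\chi)|\le2\lambda_B(x)$. It remains to extend $\chi$ to $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has three steps. We first find a character of size $O(1/\sigma)$ on most of our set. This leaves so few fingerprints that Lemma~\ref{lem:container} yields many small subsets with many subset sums. A deterministic argument then replaces the character by one with the sharp bound.

For $L\ge1$, an \emph{$L$-character} is a character $\chi$ of order at least $\sigma/L$. For such a character we put
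\[
\Omega_\chi=\{x\in G:\|\chi(x)\|\le L/\sigma\},\qquad\text{so that}\quad|\Omega_\chi|\le3LN/\sigma .
\]

\begin{proposition}\label{prop:character}
For every $0<\delta\le1$ there are $L$ and $C$ such that, if $m\ge C\log^2N$, then the following holds with probability at least $1-N^{-2}$. Every admissible $S\subseteq R$ with $\delta\sigma\le|S|\le3\sigma$ satisfies $|\gen S|\ge N/L$, and $|S\setminus\Omega_\chi|\le\delta\sigma$ for some $L$-character $\chi$.
\end{proposition}

Passing to subsets, we see that in this event an admissible subset of $R$ has fewer than $\delta\sigma$ elements in any subgroup of order less than $N/L$.

Say that $A\subseteq G$ is \emph{$(\delta,\tau)$-expanding} if every subset of $A$ of size at least $\delta\sigma$ contains a set $T$ with
\[
|T|=\tau\qquad\text{and}\qquad|\Sigma(T)|\ge\frac{\delta\tau N}{30\sigma}.
\]

\begin{lemma}\label{lem:expand}
Let $0<\delta\le1$ and $L\ge1$. For every sufficiently small $\eta>0$ there is $C$ such that, if $m\ge C\log^2N$, then the following holds with probability at least $1-2N^{-2}$. For every $L$-character $\chi$, every admissible subset of $R\cap\Omega_\chi$ is $(\delta,\lceil\eta\sigma\rceil)$-expanding.
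\end{lemma}

\begin{proposition}\label{prop:fill}
For all $0<\delta\le1$ and $L\ge1$ there is $\eta_1>0$ with the following property. Let $\chi$ be an $L$-character, let $1\le\tau\le\eta_1\sigma$, and let $A\subseteq\Omega_\chi\setminus\ker\chi$ be $(\delta,\tau)$-expanding. Suppose that either
\begin{itemize}
\item[$(i)$] $A$ is zero-sum free, or
\item[$(ii)$] $\Sigma(U)\ne\gen U$ for every non-empty $U\subseteq A$.
\end{itemize}
Then there are $A'\subseteq A$ with $|A\setminus A'|\le8\delta\sigma$ and a character $\psi$ with no zero on $A'$, such that $\sum_{s\in A'}\{\psi(s)\}<1$ in case $(i)$, and $\sum_{s\in A'}\|\psi(s)\|<1$ in case $(ii)$.
\end{proposition}

These three statements imply the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=\min(\eps/10,1/40)$. Take $L$ from Proposition~\ref{prop:character}, then $\eta_1$ from Proposition~\ref{prop:fill}, and then $\eta\le\eta_1/2$ small enough for Lemma~\ref{lem:expand}. For $C$ large, the conclusions of Proposition~\ref{prop:character}, of Lemma~\ref{lem:expand}, and of Lemma~\ref{lem:dist} with $\gamma=1/10$, all hold with probability at least $1-4N^{-2}\ge1-1/N$. Assume that they do.

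Let $S_0=S$ in case $(i)$ and $S_0=S\setminus K$ in case $(ii)$. Then $S_0$ is admissible. It also satisfies the corresponding hypothesis of Proposition~\ref{prop:fill}, because $\Sigma(U)=\gen U$ with $U\subseteq S$ implies $U\subseteq K$. If $|S_0|<\delta\sigma$, take $S'=\emptyset$.

Suppose that $\delta\sigma\le|S_0|\le3\sigma$, and take $\chi$ from Proposition~\ref{prop:character}. Its kernel has order at most $LN/\sigma<N/L$, and so contains fewer than $\delta\sigma$ elements of $S_0$. Thus $A=(S_0\cap\Omega_\chi)\setminus\ker\chi$ omits at most $2\delta\sigma$ elements of $S_0$. By Lemma~\ref{lem:expand} we may apply Proposition~\ref{prop:fill} to $A$. The set $S'=A'$ and the character $\psi$ are as required, since at most $10\delta\sigma$ elements have been deleted.

Finally, $|S_0|>3\sigma$ is impossible. The same argument, applied to $\lfloor3\sigma\rfloor$ elements of $S_0$, would give a set $S'$ of size at least $2.75\sigma-1$, contrary to Lemma~\ref{lem:dist}.
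\end{proof}

\subsection{Finding a character: A proof of Proposition~\ref{prop:character}}\label{sec:character}

Fix an integer $k$ with $\delta\sigma\le k\le3\sigma$, so that $m\le k^2/\delta^2$. It suffices to treat the sets $S$ of size $k$ with failure probability at most $N^{-3}$. We repeatedly use that, for a fixed $T$, the event $T\subseteq R$ has probability $q^{|T|}$ and is independent of $R\setminus T$.

\medskip
\textbf{Claim I.} With probability at least $1-N^{-4}$, every $U\subseteq R$ with $|U|\ge k/500$ has $|\Sigma(U)|\ge N/k^2$.

\begin{proof}
Suppose that $U$ fails. Starting from $T=\emptyset$, add elements of $U$ to $T$ for as long as one of them multiplies $b=|\Sigma(T)|$ by more than $3/2$. We stop with $|T|\le3\log N$. At least $k/1000$ elements of $R\setminus T$ then lie in $P_{b/2}(\Sigma(T))$, a set of size at most $2b\le2N/k^2$ by \eqref{eq:level}. By \eqref{eq:chernoff}, and since $m\le k^3$, the probability that there is such a $T\subseteq R$ is at most
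\[
2m^{3\log N}\Big(\frac{6000}{\delta^2k}\Big)^{k/1000}\le k^{10\log N-k/2000}\le N^{-4}.\qedhere
\]
\end{proof}

The next claim is deterministic. Put $M=10^6/\delta$.

\medskip
\textbf{Claim II.} Assume the conclusion of Claim I, and let $S\subseteq R$ be admissible of size $k$. Then there are $T\subseteq S$ with $k/500\le|T|\le k/200$, real numbers $t>0$ and $z\ge1$, and a character $\chi$ such that, with $P=P_t(\Sigma(T))$ and $W=Mz^2$:
\begin{itemize}
\item[(1)] $|S\setminus P|\le\delta k/3$ and $|P|=22MN/(zk)$;
\item[(2)] $\chi$ has order at least $k/W$, and $\sum_{s\in T}\|\chi(s)\|\le W$;
\item[(3)] $\|\chi(x)\|\le W/k$ for all $x\in P$, and $|\gen S|\ge N/W$.
\end{itemize}

\begin{proof}
Choose a subgroup $H$ maximising $|S\cap H|-\frac{\delta k}4(|H|/N)^{1/8}$, and put $S_1=S\cap H$. Comparison with $G$ gives $|S\setminus S_1|\le\delta k/4$. As $(1-2^{-1/8})/4>1/50$, comparison with a proper subgroup $H'$ of $H$ gives
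\begin{equation}\label{eq:robust}
|S_1\setminus H'|\ge\frac{\delta k}{50}\Big(\frac{|H|}N\Big)^{1/8}.
\end{equation}

Order $S_1$ uniformly at random. Let $T_i$ consist of its first $i$ elements, and put
\[
b_i=|\Sigma(T_i)|,\qquad F_i=(b_i/N)^{1/4},\qquad D_i=\frac{F_i}{b_i}\sum_{s\in S_1}\lambda_{\Sigma(T_i)}(s).
\]
By concavity, and since $b_i\le b_{i+1}\le2b_i$,
\[
F_{i+1}-F_i\ge\frac{F_{i+1}}{4b_{i+1}}(b_{i+1}-b_i)\ge\frac{F_i}{8b_i}(b_{i+1}-b_i).
\]
Given $T_i$, the $i$th element is uniform in $T_i$ and the next is uniform in $S_1\setminus T_i$. So \eqref{eq:step} yields
\[
\E D_i\le k\,\E\Big[\frac{F_i}{b_i}(b_{i+1}-b_{i-1})\Big]\le8k\,\E[F_{i+1}-F_{i-1}].
\]
Let $r=\lceil k/500\rceil\le k/400$, and choose $i$ uniformly from $\{r,\dots,2r-1\}$. Telescoping gives $\E D_i\le16k/r\le8000$. Also $S_1$ contains $150$ disjoint runs of $2r$ consecutive elements, so admissibility and symmetry give $\E b_{2r}\le|H|/75$. By Markov's inequality there is an outcome $T=T_i$ for which, writing $B=\Sigma(T)$, $b=|B|$ and $\beta=b/N$,
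\begin{equation}\label{eq:goodT}
b\le|H|/8\qquad\text{and}\qquad\sum_{s\in S_1}\lambda_B(s)\le16000\,\beta^{-1/4}b .
\end{equation}

Put $t=M\beta^{-3/8}b/k$ and $P=P_t(B)$. Claim I gives $\beta\ge k^{-2}$, so $t\le Mk^{-1/4}b\le b/8$. In particular $P\subseteq B-B\subseteq H$. By \eqref{eq:goodT},
\[
|S_1\setminus P|\le0.016\,\delta k\beta^{1/8}.
\]
Hence $|S\setminus P|\le\delta k/3$, and by \eqref{eq:robust} the set $P$ generates $H$. We may now apply Lemma~\ref{lem:fourier}.

Define $z$ by the equation in (1). Since $|P|\le22t=22M\beta^{5/8}N/k$, we have $z\ge\beta^{-5/8}\ge1$. Moreover $t/|P|=z\beta^{5/8}/22\le z/22$. The character given by the lemma therefore satisfies $\|\chi(x)\|\le\sqrt z\,\lambda_B(x)/b$ on $H$. Consequently
\[
\sum_{s\in T}\|\chi(s)\|\le16000\,z^{1/2+2/5}\le W,\qquad
\|\chi(x)\|\le\frac{Mz^{1/2+3/5}}k\le\frac Wk\quad(x\in P).
\]
As $P$ generates $H$, the character is non-zero at some point of $P$, and so its order is at least $k/W$. Finally $|\gen S|\ge b\ge Nz^{-8/5}\ge N/W$.
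\end{proof}

A large value of $z$ weakens (2), so there are more possible fingerprints $T$. It also makes $P$ smaller, and this effect is the stronger one.

\medskip
\textbf{Claim III.} There is $Z_0=Z_0(\delta)$ such that, with probability at least $1-N^{-4}$, no $S\subseteq R$ of size $k$ has data as in Claim II with $z\ge Z_0$.

\begin{proof}
We take $Z_0$ to be a large power of $2$. Suppose that $Z\le z<2Z$, where $Z\ge Z_0$ is a power of $2$, and put $W'=4MZ^2\ge W$. Fix $i=|T|$, the integer $\lfloor t\rfloor$, and a character $\chi$ of order $n\ge k/W'$. There are at most $N^3$ choices. Summing a geometric series,
\[
\sum_{x\in G}e^{-i\|\chi(x)\|/W'}\le\frac Nn+\frac{2NW'}i\le\frac{3NW'}i .
\]
So at most $e^i(3NW'/i)^i/i!$ sets $T$ of size $i$ satisfy $\sum_{s\in T}\|\chi(s)\|\le W'$. The expected number of them inside $R$ is at most
\[
\Big(\frac{3e^2mW'}{i^2}\Big)^i\le(Z^4)^{k/200}=Z^{k/50},
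\]
where we used $m/i^2\le(500/\delta)^2$ and that $Z_0$ is large.

The set $P$ is determined by $T$ and $\lfloor t\rfloor$. By (1), it has size at most $22MN/(Zk)$ and contains at least $k/2$ elements of $R\setminus T$. By \eqref{eq:chernoff}, the probability of this is at most
\[
\Big(\frac{120M}{\delta^2Z}\Big)^{k/2}\le Z^{-k/3}.
\]
The total probability is at most $N^3\sum_ZZ^{-k/4}\le N^{-4}$.
\end{proof}

When the conclusions of Claims I and III hold, Claim II applies with $W\le MZ_0^2$. Since $\delta\sigma\le k\le3\sigma$, properties (1)--(3) give Proposition~\ref{prop:character} with $L=MZ_0^2/\delta$. \qed

\subsection{Many sums from few elements: A proof of Lemma~\ref{lem:expand}}

Let $L'$ be the constant given by Proposition~\ref{prop:character} for $\delta/4$, and assume the conclusion of that proposition. Let $\eta<\min(\delta/8,1/L')$. We use Lemma~\ref{lem:container} with
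\[
\gamma=\frac1{10},\qquad\tau=\lceil\eta\sigma\rceil\le2\eta\sigma,\qquad t=\frac{\delta N}{25\sigma}.
\]
Let $A\subseteq R\cap\Omega_\chi$ be admissible with $|A|\ge\delta\sigma$. Alternative $(a)$ gives the required set $T$, so it is enough to exclude $(b)$.

In case $(b)$ we have $|K(T,t)|\le10\tau t\le\eta N<N/L'$. So each of $T$ and $K(T,t)$ contains fewer than $\delta\sigma/4$ elements of $A$, and $X(T,t)$ contains at least $\delta\sigma/2$ elements of $R\setminus T$. But $q|X(T,t)|\le5qt=\delta\sigma/5$. For a fixed $T$ this has probability at most $2e^{-\delta\sigma/80}$, by \eqref{eq:chernoff}.

For a fixed $\chi$, the expected number of sets $T\subseteq R\cap\Omega_\chi$ with $|T|\le\tau$ is at most
\[
\sum_{i\le\tau}\frac{(3L\sigma)^i}{i!}\le\Big(\frac{3eL\sigma}\tau\Big)^\tau\le\Big(\frac{3eL}\eta\Big)^{2\eta\sigma}\le e^{\delta\sigma/160},
\]
provided $\eta$ is small in terms of $\delta$ and $L$. Summing over $\chi$, the additional failure probability is at most $2Ne^{-\delta\sigma/160}\le N^{-2}$. \qed

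\subsection{The sharp bound: A proof of Proposition~\ref{prop:fill}}

We lift $A$ to a group of rank one, and show that the sums of a very small part of it fill a whole slab of a subgroup. Similar arguments for sets of integers, using reduction modulo an auxiliary element, appear in the work of Szemer\'edi and Vu~\cite{SV} and of Conlon, Fox and Pham~\cite{CFP}.

We may assume that $|A|>8\delta\sigma$, as otherwise $A'=\emptyset$ will do. Put
\[
\ell=\frac L\sigma,\qquad c=\frac\delta{30L},\qquad\delta'=\frac{c\delta}2,\qquad j=\Big\lceil\frac4c\Big\rceil,\qquad D=j^2(4j^2+3),
\]
and choose $\eta_1$ so small that
\begin{equation}\label{eq:budget}
D\tau<\delta'\sigma\qquad\text{and}\qquad D\tau\ell<1 .
\end{equation}
Let $n\ge1/\ell$ be the order of $\chi$, and consider the group
\[
\widetilde G=\{(x,y)\in G\times\R:\ y\equiv\chi(x)\bmod1\}.
\]
We call $y$ the \emph{height} of $(x,y)$. The heights form the group $\frac1n\Z$, and each is taken by $N/n$ elements. We identify each $s\in A$ with its unique lift whose height satisfies $0<|y|\le\ell$, and call $s$ positive or negative accordingly. Until the last step, subset sums are taken in $\widetilde G$.

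A \emph{block} is a set of $\tau$ elements of $A$, all of the same sign, with at least $c\tau\ell N$ subset sums. Since $A$ is expanding, any $\delta\sigma$ or more elements of the same sign contain a block.

\medskip
\textbf{Step 1. Choosing a subgroup.}
Suppose that a subgroup $\Gamma$ of $\widetilde G$ contains a block. Its heights form a group $d\Z$ with $0<d\le\ell$. If $f$ of its elements have height $0$, then its index is $Nd/f$. The heights of the sums of the block lie in an interval of length $\tau\ell$, so $c\tau\ell N\le2f\tau\ell/d$. Thus the index of $\Gamma$ is at most $2/c$.

Start with $\Gamma=\widetilde G$. As long as some proper subgroup of $\Gamma$ misses at most $\delta'\sigma$ elements of $A\cap\Gamma$, replace $\Gamma$ by that subgroup. After $i\le2/c$ replacements we have lost at most $\delta\sigma$ elements, so $\Gamma$ still contains a block, and $2^i\le2/c$. The process therefore stops before $i$ reaches $\lfloor2/c\rfloor$. At the end,
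\begin{equation}\label{eq:Gamma}
|A\setminus\Gamma|\le\delta\sigma,\qquad|(A\cap\Gamma)\setminus\Gamma'|>\delta'\sigma\quad\text{for every proper subgroup }\Gamma'\text{ of }\Gamma .
\end{equation}
Replacing $\chi$ by $-\chi$ if necessary, we may assume that $A\cap\Gamma$ has at least $3\delta\sigma$ positive elements. Steps 2 and 3 use at most $D\tau$ elements of $A\cap\Gamma$ in all. By \eqref{eq:budget}, an unused positive block is always available.

\medskip
\textbf{Step 2. Many disjoint sets with the same sum.}
Choose $g\in\Gamma$ with height $w\in(\tau\ell,2\tau\ell]$. For every integer $a\ge1$,
\[
|\Gamma/\gen{ag}|\le awN\le2a\tau\ell N .
\]
The sums of a positive block in $\Gamma$ have heights in $[0,w)$, so they remain distinct modulo $ag$. Hence
\begin{equation}\label{eq:density}
\text{they occupy a proportion at least }c/(2a)\text{ of }\Gamma/\gen{ag}.
\end{equation}
By \eqref{eq:scherk} and the choice of $j$, the union of $j$ disjoint positive blocks is not zero-sum free modulo $g$. So it has a non-empty subset with sum $ag$, and comparing heights gives $1\le a\le j$.

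Do this $j(4j^2+1)$ times, with fresh blocks each time. By the pigeonhole principle, we obtain $4j^2+1$ disjoint sets with the same sum $g'=ag$, where $1\le a\le j$. Let $w'=aw$ be the height of $g'$.

\medskip
\textbf{Step 3. Filling a slab.}
Put $\overline\Gamma=\Gamma/\gen{g'}$, and let $U$ be the union of $j^2$ fresh positive blocks. By \eqref{eq:density}, each has at least $2|\overline\Gamma|/j^2$ sums in $\overline\Gamma$. By Kneser's theorem, the image of $\Sigma(U)$ in $\overline\Gamma$ has a period of order at least $|\overline\Gamma|/j^2$.

If this image is not all of $\overline\Gamma$, then \eqref{eq:budget} and \eqref{eq:Gamma} provide an unused element of $A\cap\Gamma$ outside its period. Adding that element to $U$ enlarges the image by at least one coset of the period, and does not shrink the period. After at most $j^2$ such additions, we have $\Sigma(U)+\gen{g'}=\Gamma$ and $|U|\le2j^2\tau$.

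Let $V$ be the set of all elements used so far, so that $|V|\le D\tau$. Put $y_0=2j^2w'$. This is the height of an element of $\Sigma(V)$, so
\begin{equation}\label{eq:y0}
0<y_0\le D\tau\ell<1 .
\end{equation}
Let $x\in\Gamma$ have height in $[y_0,y_0+w']$, and write $x=u+ig'$ with $u\in\Sigma(U)$. The height of $u$ lies in $[-y_0,y_0]$, so $0\le i\le4j^2+1$. By Step 2, $x\in\Sigma(V)$.

Now let $A_1=(A\cap\Gamma)\setminus V$. Write $Y^+$ and $-Y^-$ for the total heights of its positive and negative elements. Each height is at most $\ell\le w'$ in absolute value, so adding these elements one at a time gives
\begin{equation}\label{eq:slab}
\Sigma(A\cap\Gamma)\supseteq\{(x,y)\in\Gamma:\ y_0-Y^-\le y\le y_0+w'+Y^+\}.
\end{equation}
Every element on the right is the sum of a non-empty subset, because the contribution of $V$ has positive height.

\medskip
\textbf{Step 4. The new character.}
As $\Gamma$ has finite index, $\Gamma\cap(\{0\}\times\Z)$ is generated by $(0,\nu)$ for some integer $\nu\ge1$. Let $H$ be the projection of $\Gamma$ to $G$. Setting $\psi(x)=y/\nu\bmod1$ for $(x,y)\in\Gamma$ defines a character of $H$, which we extend to $G$.

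In case $(ii)$ we must have $Y^++Y^-<\nu$. Otherwise the slab in \eqref{eq:slab} projects onto $H$, and the subset sums of $A\cap\Gamma$ in $G$ form exactly the subgroup $H$. So $A'=A_1$ has the required properties, and $|A\setminus A'|\le2\delta\sigma$.

In case $(i)$ the slab contains neither $(0,0)$ nor $(0,\nu)$. By \eqref{eq:y0}, this forces $Y^-<y_0$ and $Y^+<\nu$. Let $A'$ be the set of positive elements of $A_1$. Then $\psi$ has no zero on $A'$, and $\sum_{s\in A'}\{\psi(s)\}=Y^+/\nu<1$.

It remains to count the negative elements of $A_1$. A block of total height $-Y<0$ has at most $(Y+1/n)N\le2YN$ sums, so $Y\ge c\tau\ell/2$. If $A_1$ had $2\delta\sigma$ or more negative elements, it would contain at least $\delta\sigma/\tau$ disjoint negative blocks. We would then have
\[
Y^-\ge\delta'\sigma\ell>D\tau\ell\ge y_0,
\]
a contradiction. Hence $|A\setminus A'|\le4\delta\sigma$. \qed

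\section{The number of subset sums: A proof of Theorem~\ref{thm:size}}\label{sec:size}

Here the sets are large enough for a union bound over all fingerprints. Let $\gamma\le1/10$ be small in terms of $\eps$, and put
\[
\tau=\lceil2\gamma^{-2}\log N\rceil,\qquad a=2(\tau+5)\gamma^{-1}\log N .
\]
Let $C$ be large in terms of $\gamma$. We may assume that $N\ge C\log^2N$, as otherwise there is nothing to prove. We use Lemma~\ref{lem:container} with the following values of $t$, for integers $1\le r\le k\le N$:
\[
t_r=\frac{\gamma r}{16q\tau},\qquad
t_{r,k}=\frac{(1-3\gamma)^2}{1+\gamma}\cdot\frac{r-3\gamma k}{2q}\quad(r>3\gamma k).
\]
With $|T|<\tau$, there are at most $4N^{\tau+2}$ resulting sets $K(T,t)$ and $X(T,t)$. By \eqref{eq:chernoff}, with probability at least $1-1/N$ each such set $Y$ satisfies
\begin{equation}\label{eq:fair}
|R\cap Y|\le(1+\gamma)q|Y|+a .
\end{equation}
Assume this from now on.

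\medskip
\textbf{Claim.} If $A\subseteq R$ is admissible and $|A|=r\ge8(\tau+2a)$, then $|\gen A|\ge\gamma r^2/(80q\tau)$.

\begin{proof}
Apply Lemma~\ref{lem:container}, with $t=t_r$, to any subset of $A$ of size at least $r/2$. By \eqref{eq:fair}, alternative $(b)$ would give
\[
\frac r2\le\tau+2a+(1+\gamma)\Big(\frac r{16}+\frac r{32}\Big),
\]
which is false. So we can extract at least $r/(2\tau)$ disjoint sets as in $(a)$. Admissibility now gives $2|\gen A|\ge(1-\gamma)rt_r/2$.
\end{proof}

Let $S$ be as in the theorem, and put $S_0=S\setminus K$ and $k=|S_0|$. Then $\gamma k\ge8(\tau+2a)$ and $k>40\tau^2/\gamma^4$. Since $S_0$ is admissible, the claim shows that every subgroup of order at most $\tau k/(2\gamma q)$ contains fewer than $\gamma k$ elements of $S_0$. This applies to all the subgroups $K(T,t_{r,k})$.

Let $A\subseteq S_0$ have size $r>3\gamma k$, and apply Lemma~\ref{lem:container} with $t=t_{r,k}$. By \eqref{eq:fair}, alternative $(b)$ would give
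\[
r<\tau+\gamma k+(r-3\gamma k)+a\le r .
\]
So $(a)$ holds. We can therefore remove from $S_0$ disjoint sets $T_0,T_1,\dots$ of size $\tau$, with $|\Sigma(T_i)|\ge(1-\gamma)\tau\,t_{k-i\tau,k}$, for as long as $k-i\tau>3\gamma k$. By Lemma~\ref{lem:period},
\[
\Big(1+\frac1\tau\Big)|\Sigma(S)|\ge\sum_i|\Sigma(T_i)|
\ge\frac{(1-\gamma)(1-3\gamma)^2}{1+\gamma}\int_{3\gamma k}^k\frac{r-3\gamma k}{2q}\,dr
=\frac{(1-\gamma)(1-3\gamma)^4}{1+\gamma}\cdot\frac{k^2}{4q}.
\]
For $\gamma$ small enough this proves the theorem. \qed

\end{document}
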